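\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\pj}{{{\mathbb P}^1}}
\newcommand{\pii}{{{\mathbb P}^2}}
\newcommand{\piii}{{{\mathbb P}^3}}
\newcommand{\sco}{\mathscr{O}}
\newcommand{\sci}{\mathscr{I}}
\newcommand{\sck}{\mathscr{K}}
\newcommand{\scm}{\mathscr{M}}
\newcommand{\scn}{\mathscr{N}}
\newcommand{\tH}{\mathrm{H}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\e}{\varepsilon}
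\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Coker}

\begin{document}

\title[Spectra of stable bundles]{Spectra of stable rank 2 vector bundles on
$\mathbb{P}^3$: a sharp threshold and an arithmetic obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hartshorne and Rao asked whether the known conditions on a sequence
$s(0),\ldots,s(m)$ suffice for it to be the spectrum of a stable rank 2 vector bundle
on $\mathbb{P}^3$. Coand\u{a} found counterexamples with $c_1=0$, beginning with
$1,2,2$. We study arbitrary sequences, for $c_1=0$ and for $c_1=-1$. Every sequence
with $s(i)\geq i+1$ for all $i$ is a spectrum. On the other hand, a single value
$s(d)\leq d$ forces the end of the spectrum to come from a sheaf on a surface of degree
at most $s(d)$, and this always excludes some continuations. We use this structure
theorem to produce sequences $s_n$, of fixed length and affine in $n$, such that, for
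$n$ large and prime to $19!$, $s_n$ is a spectrum if and only if $n$ is a perfect square.
Consequently, the spectra of a given large length cannot be described by finitely many
polynomial inequalities and congruences.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $E$ be a rank 2 vector bundle on the complex projective space $\piii$, normalized so
that $c_1\in\{0,-1\}$, and suppose that $E$ is stable, that is, $\tH^0(E)=0$. Write
$\h^1_E(l):=\h^1(E(l))$ and, for a function $f$ on $\z$, $(\Delta f)(l):=f(l)-f(l-1)$.
By the \emph{spectrum} of $E$ we mean the sequence
\[
s(i):=(\Delta^2\h^1_E)(-i-1)\, ,\quad i\geq 0\, .
\]
It determines $\h^1_E$ in negative degrees:
\begin{equation}\label{E:h1}
\h^1(E(-i-1))={\textstyle\sum_{p\geq i}}(p-i+1)s(p)\, ,\quad i\geq 0\, .
\end{equation}
In the language of Barth and Elencwajg \cite{be} and of Hartshorne \cite[\S 7]{ha},
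$s(i)$ is the multiplicity of $i$ in the spectrum, and the multiplicities of the negative
integers follow by symmetry. One has $c_2=s(0)+2\sum_{i\geq1}s(i)$ if $c_1=0$ and
$c_2=2\sum_{i\geq0}s(i)$ if $c_1=-1$. By \cite{be}, \cite[\S 7]{ha} and
\cite[Prop.~5.1]{ha2}:

\begin{enumerate}
\item[(1)] There is $m\geq0$ such that $s(i)\geq1$ for $i\leq m$ and $s(i)=0$ for $i>m$.
\item[(2)] If $s(d)=1$ for some $d\geq1$ then $s(i)=1$ for $d\leq i\leq m$.
\end{enumerate}

Call a sequence $(s(0),\ldots,s(m))$ \emph{admissible} if it has these two properties.
Hartshorne and Rao \cite{har} asked whether every admissible sequence is a spectrum, and
proved that this is so for $c_1=0$ and $c_2\leq20$. Small values of $c_2$ with $c_1=-1$
are treated by Fontes and Jardim \cite{fj1}, \cite{fj2}. The question was answered in the
negative by Coand\u{a} \cite{co}, whose paper is the starting point of ours. For $c_1=0$
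and $s(0)=1$ he proved that a section of $E(1)$ vanishes along a double structure on a
curve $X$, and he obtained a variant of this for $s(0)=s(1)=2$. When the spectrum begins
with $1,2,2$, the curve $X$ lies on a quadric. From this he derived an inequality
\cite[Prop.~3.12]{co} which excludes, for instance, $(1,2,2,4,2)$.

We determine here where obstructions of this kind begin, and we show that no finite list
of inequalities and congruences can account for all of them. All the results hold for
both values of $c_1$. The main tool is the following structure theorem, which makes no
assumption on $s(0)$ (Theorem~\ref{T:surface}):

\begin{enumerate}
\item[(3)] \emph{If $s(d)\leq d$ then there is an exact sequence
$0\ra E\ra F\ra T\ra0$, with $F$ reflexive and $T$ a locally Cohen-Macaulay, generically
cyclic sheaf on a surface of degree $e\leq s(d)$, such that
$\tH^0(T(l))\simeq\tH^1(E(l))$ for $l\leq-d-1-s(d)+e$.}
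\end{enumerate}

For $s(d)=1$ this gives (2). For $s(d)=2$ it gives Coand\u{a}'s inequality, now valid
after a term equal to $2$ in any position $d\geq2$, whatever the preceding terms are
(Corollary~\ref{C:two}). For arbitrary $s(d)\leq d$ it gives a growth condition
(Corollary~\ref{C:growth}). In the opposite direction, we prove in
Theorem~\ref{T:existence} that:

\begin{enumerate}
\item[(4)] \emph{Let $s$ satisfy} (1) \emph{and let $d$ be the first index with
$s(d)\leq d$. If $s(d)\geq s(d+1)\geq\cdots$ then $s$ is a spectrum. In particular, $s$
is a spectrum if $s(i)\geq i+1$ for all $i<m$.}
\end{enumerate}

Thus, for fixed $m$, every sequence of positive integers outside finitely many
hyperplanes is a spectrum. The threshold $i+1$ cannot be lowered at any index
(Corollary~\ref{C:sharp}).

One would like to complete (1) and (2) to a list of necessary and sufficient numerical
conditions. Our main result, Theorem~\ref{T:squares}, shows that such a list would have
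to recognize perfect squares:

\begin{enumerate}
\item[(5)] \emph{For every sufficiently large $m$ there are $u,v\in\z^{m+1}$ such that
$u+nv$ is admissible for all $n\geq1$ and such that, for $n$ large and prime to $19!$, the
sequence $u+nv$ is a spectrum if and only if $n$ is a perfect square.}
\item[(6)] \emph{For these $m$, the set of spectra in $\z^{m+1}$ is not defined by any
finite Boolean combination of polynomial inequalities and congruences.}
\end{enumerate}

To prove (5), we show that the surface provided by (3) has to be a quartic whose
resolution is a K3 surface, and we read $n$ off its Picard lattice by means of Zariski
decompositions. The bundles are constructed from the Kummer quartics of Bauer \cite{ba1}.
We do not determine the set of all spectra. In particular, the problem, raised in
\cite{co}, of listing those that begin with $1,2,2$ remains open.

Section~\ref{S:prelim} contains estimates for sheaves on surfaces. Statement (3) is proved
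in Section~\ref{S:surfaces}, (4) in Section~\ref{S:curves}, and (5) and (6) in
Section~\ref{S:quartics}. Appendix~\ref{A:low} records two facts about surfaces of degree
at most 4.

\vskip2mm

\noindent
{\bf Notation.} (i) Sheaves are coherent, $\sco:=\sco_\piii$ and
$S:=\C[x_0,\ldots,x_3]$.

(ii) For a sheaf $T$ on $\piii$ we put $\h^i_T(l):=\h^i(T(l))$. If $T=\sco_X$ we write
$\h^i_X$.

(iii) $x_+:=\max(x,0)$. The round-down and the round-up of a $\Q$-divisor $P$ are
$\lfloor P\rfloor$ and $\lceil P\rceil$. Numerical equivalence is denoted by $\equiv$.

\section{Preliminaries on sheaves supported on surfaces}\label{S:prelim}

In this section we estimate the Hilbert function of a sheaf on an arbitrary surface in
$\piii$ by intersection numbers on the resolutions of the components of that surface.

\begin{definition}\label{D:divisorial}
Let $T$ be a locally Cohen-Macaulay sheaf of pure dimension 2 on $\piii$. Let $\Sigma_\nu$
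be the irreducible components of its support, and let $g_\nu$ be the reduced equation of
$\Sigma_\nu$, of degree $e_\nu$. We call $T$ \emph{divisorial} if its stalk at the generic
point of each $\Sigma_\nu$ is a cyclic module, say of length $\mu_\nu$. Its \emph{degree}
is $e:=c_1(T)=\sum\mu_\nu e_\nu$. The zero sheaf is divisorial of degree 0.

Being pure, $T$ is annihilated by $\prod g_\nu^{\mu_\nu}$, and $\h^0_T$ is nondecreasing.
We put
\[
T_\nu:=\Ker\bigl(g_\nu\colon T\ra T(e_\nu)\bigr)\, .
\]
This is a torsion free $\sco_{\Sigma_\nu}$-module of rank 1. Since $T/T_\nu$ embeds into
$T(e_\nu)$, it has depth $\geq1$ at closed points, so $T_\nu$ is again locally
Cohen-Macaulay.
\end{definition}

\begin{lemma}\label{L:components}
If $T$ is divisorial of degree $e\geq1$ then, for all $l\in\z$,
\[
\max\nolimits_\nu\h^0_{T_\nu}(l)\ \leq\ \h^0_T(l)\ \leq\
e\cdot\max\nolimits_\nu\h^0_{T_\nu}(l+e-1)\, .
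\]
\end{lemma}

\begin{proof}
The first inequality is clear. Write $\prod g_\nu^{\mu_\nu}=g_{\nu_1}\cdots g_{\nu_r}$,
where $r\leq e$, and let $T^i\subseteq T$ be the subsheaf annihilated by
$g_{\nu_1}\cdots g_{\nu_i}$. Then $T^0=0$, $T^r=T$, and multiplication by
$g_{\nu_1}\cdots g_{\nu_{i-1}}$ embeds $T^i/T^{i-1}$ into $T_{\nu_i}(b)$ for some
$b\leq e-1$.
\end{proof}

\begin{remark}\label{R:zariski}
(Zariski decompositions)\quad Let $\Sigma\subset\piii$ be an integral surface of degree
$e$ and let $\pi\colon Y\ra\Sigma$ be the minimal resolution of its normalization. We
denote by $K$ a canonical divisor of $Y$, by $\rho$ its Picard number, and by $H$ the
pull-back of a general plane section. Let $D$ be an effective divisor on $Y$ and, for real
$x\geq0$, let
\[
D+xH=P_x+N_x
\]
be the Zariski decomposition. We use the following facts; see \cite{z}, \cite{ba2} and,
for the dependence on $x$, \cite{bks}. The divisor $P_x$ is the largest nef real divisor
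$\leq D+xH$. It is effective, and it is a $\Q$-divisor if $x\in\Q$. The set $\scn_x$ of
components of $N_x$ has negative definite intersection matrix, hence at most $\rho-1$
elements, and $P_x$ is orthogonal to it. For integers $j\geq0$, every section of $D+jH$
vanishes along $\lceil N_j\rceil$.

By maximality, $P_x$ is a concave function of $x$ and $P_y\geq P_x+(y-x)H$ for $y\geq x$.
So $\scn_x$ decreases as $x$ grows, $P_x$ is big for $x>0$, and the function
\[
\delta(x):=P_x\cdot H
\]
is concave and increasing, with $\delta(x)\geq ex$.

For a set $\scn$ of irreducible curves with negative definite intersection matrix, let
$\gamma(\scn)$ be the orthogonal projection of the numerical class of $H$ to $\scn^\perp$.
On an interval where $\scn_x=\scn$, the class of $P_x$ is the projection of $D+xH$. On such
an interval, therefore, $\delta$ is affine with slope $\gamma(\scn)^2$, and $P_x^2$ is a
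quadratic polynomial in $x$ with leading coefficient $\gamma(\scn)^2$.

Finally, we need the Kawamata-Viehweg theorem in its form for surfaces, which requires no
normal crossings hypothesis (Sakai \cite[Thm.~5.1]{sa}): if $P$ is a nef and big
$\Q$-divisor on $Y$ then $\tH^i(K+\lceil P\rceil)=0$ for $i>0$.
\end{remark}

\begin{lemma}\label{L:sandwich}
With the notation of Remark~\emph{\ref{R:zariski}}, let $T$ be a locally Cohen-Macaulay
$\sco_\Sigma$-module of rank $1$ and put $f:=\h^0_T$. There are an integer $a$ and an
effective divisor $D$ on $Y$ such that $f(l)=0$ for $l<a$ and, for all integers $j\geq0$:

\emph{(a)} $\h^0(K+D+(j+4-e)H)\leq f(a+j)\leq\h^0(D+jH)$;

\emph{(b)} $f(a+j)\leq\sum_{i=0}^j(\delta(i)+1)$ and
$f(a+j+e-3)\geq\sum_{i=1}^j(\delta(i)-1)$;

\emph{(c)} $1\leq\delta(1)\leq f(a+e-1)$ and $f(a+j)\leq2(j+1)^2f(a+e-1)$.
\end{lemma}

\begin{proof}
(a) Write $(\pi^\ast T)^{\vee\vee}=\sco_Y(L)$. Then $T$ embeds into $\pi_\ast\sco_Y(L)$.
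Outside a finite subset of $\Sigma$, the map $\pi$ is the normalization,
$\pi_\ast\sco_Y(L)=(\pi_\ast\sco_Y)\cdot T$, and $\pi_\ast\omega_Y$ is the product of
$\omega_\Sigma=\sco_\Sigma(e-4)$ with the conductor ideal. On this open set, therefore,
$\pi_\ast\sco_Y(K+L)\subseteq T(e-4)$. Since $T$ has depth 2, sections of its twists extend
across finite sets. Hence
\[
\h^0(K+L+(l+4-e)H)\leq f(l)\leq\h^0(L+lH)\, ,\quad l\in\z\, .
\]
Take for $a$ the least integer with $\tH^0(L+aH)\neq0$, and take $D\in|L+aH|$.

(b) Let $\Gamma$ be the pull-back of a general plane section. It is a smooth irreducible
curve. For $i\geq0$, the difference $\h^0(D+iH)-\h^0(D+(i-1)H)$ is the rank of the
restriction of $\tH^0(D+iH)$ to $\Gamma$. This rank is at most
$\h^0(\sco_\Gamma(\lfloor P_i\rfloor))\leq\delta(i)+1$.

For $i\geq1$, the space $\tH^0(K+D+(i+1)H)$ contains $\tH^0(K+\lceil P_i\rceil+H)$. By the
vanishing theorem, the latter maps onto $\tH^0(\omega_\Gamma(\lceil P_i\rceil))$, which has
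dimension $\geq\delta(i)-1$ by Riemann-Roch. So
\[
\h^0(K+D+(i+1)H)-\h^0(K+D+iH)\geq\delta(i)-1\, .
\]
Now sum over $i$, and use $\tH^0(D-H)=0$ and the inequalities in the proof of (a).

(c) The second inequality of (b), with $j=2$, gives
$f(a+e-1)\geq\delta(1)+\delta(2)-2\geq\delta(1)\geq1$. As $\delta$ is nonnegative, concave
and increasing, $\delta(i)\leq(j+1)\delta(1)$ for $0\leq i\leq j$. The first inequality of
(b) then gives $f(a+j)\leq2(j+1)^2\delta(1)$.
\end{proof}

\section{Spectra and unstable surfaces}\label{S:surfaces}

We prove in this section statement (3) of the Introduction and draw two numerical
consequences. The support of $T$ takes the place of the unstable plane of
\cite[Prop.~5.1]{ha2}, and the passage from $E$ to $F$ is a dual form of Hartshorne's
reduction step \cite[\S 9]{ha}. The idea of testing stability against the first Chern
classes of a subcomplex of a monad is taken from Coand\u{a} \cite[Prop.~3.2]{co}, who
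builds on work of Rao. We apply it to a truncation of the monad in an arbitrary degree.

\begin{remark}\label{R:c1}
Torsion sheaves and globally generated sheaves on $\piii$ have $c_1\geq0$ (see, for
example, \cite[Remark~3.1]{co}). A subsheaf of a direct sum of line bundles of degrees
$\leq0$ has $c_1\leq0$, because it embeds, with torsion cokernel, into the sum of some of
these line bundles.
\end{remark}

\begin{theorem}\label{T:surface}
Let $E$ be a stable rank $2$ vector bundle on $\piii$ with $c_1\in\{0,-1\}$ and spectrum
$s$. Suppose that $k:=s(d)\leq d$ for some $d\geq1$. Then there is an exact sequence
\[
0\lra E\lra F\lra T\lra0\, ,
\]
with $F$ reflexive and $T$ divisorial of degree $e\leq k$, whose connecting map
$\tH^0(T(l))\ra\tH^1(E(l))$ is bijective for $l\leq-d-1-k+e$. In particular,
\[
s(i)=(\Delta^2\h^0_T)(-i-1)\quad\text{for } i\geq d+k-e\, .
\]
\end{theorem}

\begin{proof}
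By Horrocks' theorem (see \cite{bh}), $E$ is the cohomology of a monad
$A\overset{\alpha}{\ra}B\overset{\beta}{\ra}C$ whose terms are direct sums of line bundles.
We regard $A$ as a subbundle of $B$. The summands of degree $>d$ form a subcomplex
$A'\ra B'\ra C'$. Put
\[
\sck:=\Ker(B'\ra C')/A'\, ,\qquad G:=\Cok(B'\ra C')\, .
\]
The sheaf $G(-d-1)$ is globally generated. Since $\tH^0(E)=0$, one has
$\h^1_E(l)=\h^0_C(l)-\h^0_B(l)+\h^0_A(l)$ for $l\leq0$. Moreover,
$(\Delta^2\h^0_{\sco(j)})(-d-1)=(j-d)_+$. It follows that
\begin{equation}\label{E:k}
\begin{split}
k&=c_1(C'(-d))-c_1(B'(-d))+c_1(A'(-d))\\
&=c_1(G(-d))-c_1(\sck(-d))\, .
\end{split}
\end{equation}

\vskip2mm

\noindent
{\bf Claim 1.}\quad \emph{The natural map $\sck\ra E$ is zero, and $c_1(G(-d))\leq k$.}

\vskip2mm

\noindent
\emph{Proof of Claim} 1. The kernel $\sck_0=(A\cap B')/A'$ of this map embeds into $A/A'$,
so $c_1(\sck_0(-d))\leq0$. Suppose that the image $\sck_1\subseteq E$ is not zero. If it
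has rank 1 then $c_1(\sck_1)\leq-1$, by stability. If it has rank 2 then
$c_1(\sck_1)\leq0$. In both cases $c_1(\sck_1(-d))\leq-d-1$. As $c_1(G(-d))\geq0$,
\eqref{E:k} gives $k\geq d+1$, against the hypothesis. So $\sck=\sck_0$, and the inequality
follows from \eqref{E:k}. \hfill$\Diamond$

\vskip2mm

For a reflexive sheaf $F\supseteq E$ of rank 2, put $e(F):=c_1(F/E)\geq0$. Call $F$
\emph{good} if $e(F)\leq k$ and $\tH^1(E(l))\ra\tH^1(F(l))$ is zero for all
$l\leq-d-1-k+e(F)$.

\vskip2mm

\noindent
{\bf Claim 2.}\quad \emph{A good sheaf exists.}

\vskip2mm

\noindent
\emph{Proof of Claim} 2. Since $\tH^1((B/A)(l))=0$ for all $l$, the connecting maps
$\tH^0(C(l))\ra\tH^1(E(l))$ of $0\ra E\ra B/A\ra C\ra0$ are surjective. For $l\leq-d-1$ one
has $\tH^0(C(l))=\tH^0(C'(l))$. By Claim 1, the image of $B'$ in $\beta^{-1}(C')/A$ meets
$E$ trivially. Dividing by this image we obtain an extension
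\[
0\lra E\lra\widehat G\lra G\lra0
\]
whose connecting map $\tH^0(G(l))\ra\tH^1(E(l))$ is surjective for $l\leq-d-1$.

Let $G_t$ be the torsion subsheaf of $G$, and put $\overline G:=G/G_t$ and $k_1:=c_1(G_t)$.
By Claim 1, $k_1\leq k$. Suppose that $\overline G(l)$ has a non-zero section. Then
$\overline G$ has positive rank and $\sco(-l-d-1)$ embeds into $\overline G(-d-1)$, with
globally generated cokernel. Thus
\[
-l-d-1\leq c_1(\overline G(-d-1))\leq c_1(\overline G(-d))-1\leq k-k_1-1\, .
\]
Consequently $\tH^0(G_t(l))=\tH^0(G(l))$ for $l\leq-d-1-k+k_1$. If
$E_1\subseteq\widehat G$ is the inverse image of $G_t$, the map
$\tH^1(E(l))\ra\tH^1(E_1(l))$ is therefore zero in this range. The sheaf
$F:=E_1^{\vee\vee}$ contains $E$ and has $e(F)\leq k_1$, so it is good. \hfill$\Diamond$

\vskip2mm

Choose a good $F$ with $e:=e(F)$ minimal, and put $T:=F/E$ and $l_0:=-d-1-k+e$. At closed
points $E$ has depth 3 and $F$ has depth $\geq2$. So the torsion sheaf $T$ is zero or
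locally Cohen-Macaulay of pure dimension 2.

\vskip2mm

\noindent
{\bf Claim 3.}\quad \emph{$T$ is divisorial.}

\vskip2mm

\noindent
\emph{Proof of Claim} 3. Suppose that $T$ is not cyclic at the generic point of an integral
surface $\Sigma$. Then $E\ra F|_\Sigma$ vanishes at that point. Since $F$ is reflexive,
$F|_\Sigma$ is torsion free on $\Sigma$. Hence the map is zero and $F|_\Sigma$ is a quotient
of $T$.

Two generically independent sections of $F|_\Sigma(l_0)$ would give a non-zero section of
$\sco_\Sigma(c_1(F)+2l_0)$ outside the finite set where $F$ is not locally free. This is
impossible, because $c_1(F)+2l_0\leq k-2d-2<0$. So $F|_\Sigma$ has a torsion free quotient
$\scm$ of rank 1 such that $\tH^0(T(l_0))\ra\tH^0(\scm(l_0))$ is zero. Multiplication by
powers of a general linear form shows that the same holds for every $l\leq l_0$.

The sheaf $F':=\Ker(F\ra\scm)$ contains $E$, and it is reflexive because $\scm$ is pure of
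dimension 2. By construction, $\tH^0((F'/E)(l))=\tH^0(T(l))$ for $l\leq l_0$, and this
space maps onto $\tH^1(E(l))$. So $F'$ is good. But $e(F')=e-\deg\Sigma<e$, a
contradiction. \hfill$\Diamond$

\vskip2mm

The connecting map is surjective for $l\leq l_0$ because $F$ is good. Since $T$ is
annihilated by a form of degree $e$, the sheaf $F$ embeds into $E(e)$. As $l_0+e<0$, we get
$\tH^0(F(l))=0$ for $l\leq l_0$, and the connecting map is injective.
\end{proof}

If $k=1$ then $T$ is zero or a line bundle on a plane, and one recovers property (2). For
$c_1=0$, $d=2$, $s(0)=1$ and $s(1)=2$, the next result is \cite[Prop.~3.12]{co}.

\begin{corollary}\label{C:two}
If a spectrum has $s(d)=2$ for some $d\geq2$, then either $s(i)=2$ for $d\leq i<m$, or
\[
{\textstyle\sum_{i=d+1}^m}(s(i)-2)\leq1\, .
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{T:surface}. If $e=0$ then $m\leq d+1$ and the first alternative holds. If
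$e=1$ then $s(i)\leq1$ for $i>d$ and the second one holds. Let $e=2$.

Suppose that the support of $T$ is an integral quadric. If the quadric is smooth then $T$ is
a twist of a line bundle of type $(0,b)$ or $(b,0)$, with $b\geq0$. If it is a cone then $T$
is a twist of its structure sheaf or of the ideal sheaf of a line on it. In each case, all
the values of $\Delta^2\h^0_T$ after the first non-zero one are equal to 2. This gives the
first alternative.

Otherwise $T$ is annihilated by a product $g_1g_2$ of linear forms, possibly equal. The
corresponding sheaves $T_1$, $T_2$ are line bundles on planes. Their degrees are at most
$m+1$, because $\tH^0(T(-m-2))=0$. Moreover, $T/T_1$ embeds into $T_2(1)$. For a general
plane $\Pi$, \eqref{E:h1} now yields
\begin{align*}
{\textstyle\sum_{i>d}}s(i)&=(\Delta\h^0_T)(-d-2)\leq\h^0(T|_\Pi(-d-2))\\
&\leq\h^0(\sco_\pj(m-d-1))+\h^0(\sco_\pj(m-d))=2(m-d)+1\, .\qedhere
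\end{align*}
\end{proof}

\begin{example}\label{Ex:two}
The sequences $(a,b,2,4,2)$ and $(a,b,2,3,3)$ are admissible for all $a\geq1$ and $b\geq2$,
and none of them is a spectrum. In particular, there are admissible sequences that are not
spectra for every $c_2\geq21$ if $c_1=0$, and for every even $c_2\geq22$ if $c_1=-1$.
\end{example}

\begin{corollary}\label{C:growth}
If a spectrum has $1\leq k:=s(d)\leq d$, then
\[
s(i)\leq2km^3\,{\textstyle\sum_{p>i}}s(p)
\]
for all $i\geq d+k$, with at most $k(2k-1)$ exceptions.
\end{corollary}

\begin{proof}
We may assume that $m\geq d+k$. Let $T$ be given by Theorem~\ref{T:surface}. Then
$f:=\h^0_T$ agrees with $\h^1_E$ in degrees $\leq-d-k-1$, and $T\neq0$.
Lemma~\ref{L:sandwich} attaches an integer $a_\nu$ to each $T_\nu$. By part (c) of that
lemma $f(a_\nu+k-1)\neq0$, hence $a_\nu\geq-m-k$.

Let $i\geq d+k$ and $l:=-i-1$. There are at most $k$ components, so, apart from at most
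$k(2k-1)$ values of $i$, we have $|l-a_\nu|\geq k$ for all $\nu$. If $a_\nu\geq l+k$ then
$\h^0_{T_\nu}(l+k-1)=0$. If $a_\nu\leq l-k$ then Lemma~\ref{L:sandwich}(c) gives
\[
\h^0_{T_\nu}(l+k-1)\leq2(l+k-a_\nu)^2f(a_\nu+k-1)\leq2m^2f(l-1)\, ,
\]
since $l+k-a_\nu\leq l+2k+m\leq m$. By Lemma~\ref{L:components}, $f(l)\leq2km^2f(l-1)$.
Finally, \eqref{E:h1} shows that $s(i)\leq f(l)$ and $f(l-1)\leq m\sum_{p>i}s(p)$.
\end{proof}

\section{Spectra and configurations of lines}\label{S:curves}

We turn to existence. The first lemma is the construction of Hartshorne and Rao
\cite[\S 2]{har}, based on the double structures of Ferrand \cite{f}; see also
\cite[Lemma~2.4]{co}. We give the argument in order to cover both values of $c_1$.

\begin{lemma}\label{L:ferrand}
Let $X\subset\piii$ be a reduced, connected, locally complete intersection curve, let
$c\in\{0,-1\}$ and let $r\geq1$. There is a stable rank $2$ vector bundle with $c_1=c$,
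$s(0)=r$, and $s(i)=(\Delta^2\h^0_X)(i)=(\Delta^2\h^1_X)(i)$ for $i\geq1$.
\end{lemma}

\begin{proof}
Let $N$ be the normal bundle of $X$. As $X$ is reduced, $N^\vee$ embeds into
$\Omega_\piii|_X\subset4\sco_X(-1)$, so $\tH^0(N^\vee(-1))=0$. By duality,
$N\otimes\omega_X(2)$ is 0-regular. Hence the rank 2 bundle $N\otimes\omega_X(2-c)$ is
globally generated and has a nowhere vanishing section. This section defines an epimorphism
$\sci_X\ra\omega_X(2-c)$. By \cite{f}, the kernel is the ideal sheaf of a locally complete
intersection curve $Z_0$ with $\omega_{Z_0}|_X\simeq\sco_X(c-2)$. Since
$\tH^1(\omega_X(2-c))=0$, it follows that $\omega_{Z_0}\simeq\sco_{Z_0}(c-2)$.

Let $Z$ be the disjoint union of $Z_0$ and of $r-1$ further curves. These are lines if
$c=0$. If $c=-1$, they are double lines obtained by applying the preceding construction to a
line. Then $\omega_Z\simeq\sco_Z(c-2)$, and the Serre correspondence gives a vector bundle
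$E$ with $c_1=c$ and an exact sequence
\[
0\lra\sco(-1)\lra E\lra\sci_Z(c+1)\lra0\, .
\]
One has $\tH^0(E)=0$. This is clear for $c=-1$, and for $c=0$ it holds because a plane curve
with dualizing sheaf $\sco(-2)$ is a line. For $i\geq0$,
\begin{align*}
\h^1(E(-i-1))&=\h^0(\sco_Z(c-i))-\h^0(\sco(c-i))\\
&=\h^0(\omega_X(2-i))+(r-1)\h^0(\sco_\pj(-i))\, .
\end{align*}
The first term equals $\h^1_X(i-2)$. It remains to take second differences, noting that
$\Delta^2\h^1_X=\Delta^2\h^0_X$ by Riemann-Roch and that $(\Delta^2\h^0_X)(0)=1$.
\end{proof}

\begin{theorem}\label{T:existence}
Let $s(0),\ldots,s(m)$ be positive integers, put $s(i):=0$ for $i>m$, and let $d$ be the
least index with $s(d)\leq d$. If $s(i)\geq s(i+1)$ for all $i\geq d$ then, for each
$c\in\{0,-1\}$, $s$ is the spectrum of a stable rank $2$ vector bundle with $c_1=c$.
\end{theorem}

\begin{proof}
Put $\eta(i):=i+1$ for $0\leq i<d$ and $\eta(i):=s(i)$ for $i\geq d$. Since $\eta$ is
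nonincreasing from $d-1$ on, the finite set
\[
\Lambda:=\{(a,b)\in\z_{\geq0}^2\ :\ a<\eta(a+b)\}
\]
is stable under decreasing either coordinate. It has $\eta(i)$ elements with $a+b=i$. Let
$L_{ab}$ be the line $x_0-ax_1=x_2-bx_3=0$, and let $X_0$ be the union of the $L_{ab}$ with
$(a,b)\in\Lambda$. This is the classical lifting of a monomial ideal, which goes back to
Hartshorne \cite{ha0}.

\vskip2mm

\noindent
{\bf Claim.}\quad \emph{$X_0$ is arithmetically Cohen-Macaulay, its singularities are
planar, and $\Delta^2\h^0_{X_0}=\eta$.}

\vskip2mm

\noindent
\emph{Proof of the claim.} For $(a,b)\notin\Lambda$, the form
$\prod_{0\leq i<a}(x_0-ix_1)\prod_{0\leq j<b}(x_2-jx_3)$ vanishes on $X_0$ and is congruent
to $x_0^ax_2^b$ modulo $(x_1,x_3)$. So the monomials $x_0^ax_2^b$ with $(a,b)\in\Lambda$
generate $S/I(X_0)$ over $\C[x_1,x_3]$. Their number is $\deg X_0$, which is the rank of
this module, so they form a basis. This proves the first and the last assertion.

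Two of the lines meet only if they have the same $a$ or the same $b$. The lines with a given
$a$ pass through $(a:1:0:0)$ and lie in the plane $x_0=ax_1$. Those with a given $b$ pass
through $(0:0:b:1)$ and lie in the plane $x_2=bx_3$. \hfill$\Diamond$

\vskip2mm

For $1\leq j<d$, consider the smooth quadric
\[
Q_j\ :\ x_0x_3+x_1x_2=(j-1)x_1x_3\, .
\]
It contains $L_{ab}$ if and only if $a+b=j-1$. So it contains exactly $j$ lines of $X_0$.
They are pairwise disjoint, hence belong to one ruling. A general line of the other ruling
lies on none of the other quadrics, misses any given finite set, and meets $X_0$
transversally in exactly $j$ smooth points. We can therefore choose, one after another,
$s(j)-j-1$ such lines for each $j$, all of them pairwise disjoint.

Let $X$ be the union of $X_0$ and of the chosen lines. It is reduced and connected, with
planar singularities. If $j(M)$ is the index of the quadric containing the chosen line $M$,
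there is an exact sequence
\[
0\lra{\textstyle\bigoplus_M}\sco_M(-j(M))\lra\sco_X\lra\sco_{X_0}\lra0\, .
\]
It is exact on global sections in every degree, because $X_0$ is arithmetically
Cohen-Macaulay. So each $M$ raises the second difference by 1 at $j(M)$ and does not change
it elsewhere. Thus $(\Delta^2\h^0_X)(i)=s(i)$ for $i\geq1$, and Lemma~\ref{L:ferrand}
applies.
\end{proof}

\begin{corollary}\label{C:sharp}
Fix $c_1\in\{0,-1\}$. For positive integers $s(0),\ldots,s(r)$, the following are
equivalent:

\emph{(i)} $s(i)\geq i+1$ for $0\leq i\leq r$;

\emph{(ii)} every continuation $(s(0),\ldots,s(m))$ with $s(i)\geq i+1$ for $r<i\leq m$ is a
spectrum.
\end{corollary}

\begin{proof}
Theorem~\ref{T:existence} shows that (i) implies (ii). Suppose that $k:=s(d)\leq d$ for some
$d\leq r$, and put $m:=r+2k^2$. For $i=m,m-1,\ldots,r+1$, choose $s(i)$ larger than both $i$
and $2km^3\sum_{p>i}s(p)$. The inequality of Corollary~\ref{C:growth} then fails for the
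$k(2k-1)+1$ indices $r+k,\ldots,m$, so this continuation is not a spectrum.
\end{proof}

\section{Spectra and quartic surfaces}\label{S:quartics}

In this section we examine a family of sequences beginning with $1,2,3,4,4$. No attempt is
made to optimize the constants.

\begin{definition}\label{D:sn}
Put $w:=10^9$ and fix $m\geq16w+6$. For $n\geq1$, define $f_n\colon\z\ra\z$ by $f_n(j):=0$
for $j<0$, $f_n(0):=1$ and
\[
f_n(j):=2+2j^2+n\sum_{p=1}^{16}\bigl(j^2-(j-pw)_+^2\bigr)\quad\text{for } j\geq1\, .
\]
The function $t:=\Delta^2f_n$ takes the values $1$, $2+16n$, $3+32n$ at $0$, $1$, $2$. For
$j\geq3$,
\[
t(j)=
\begin{cases}
4+2(16-p)n, &\text{if $pw+2\leq j\leq(p+1)w$, $0\leq p\leq15$;}\\
4+(33-2p)n, &\text{if $j=pw+1$, $1\leq p\leq16$;}\\
4, &\text{if $j\geq16w+2$.}
\end{cases}
\]
We consider the sequence
\[
s_n:=\bigl(1,\,2,\,3,\,t(m-3),\,t(m-4),\,\ldots,\,t(1),\,t(0)\bigr)\in\z^{m+1}\, .
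\]
It is admissible, its terms are affine functions of $n$, and $s_n(3)=s_n(4)=4$. Roughly
speaking, it is a staircase with sixteen steps of width $w$ and height $2n$.
\end{definition}

\begin{theorem}\label{T:squares}
Fix $c_1\in\{0,-1\}$.

\emph{(a)} If $n$ is a perfect square then $s_n$ is a spectrum.

\emph{(b)} There is $n_0$ such that, if $n\geq n_0$ and $s_n$ is a spectrum, then every
prime number $>19$ occurs in $n$ with even exponent.

In particular, for $n\geq n_0$ prime to $19!$, the sequence $s_n$ is a spectrum if and only
if $n$ is a perfect square.
\end{theorem}

\begin{proof}
(a) Let $n=\e^2$ with $\e\geq1$. Bauer \cite{ba1} proved that, for every positive integer,
there is a smooth quartic surface in $\piii$ containing sixteen pairwise disjoint smooth
rational curves of that degree. Let $\Sigma$ be such a quartic, with curves
$R_1,\ldots,R_{16}$ of degree $2\e$, and put $D:=\e w\sum_ppR_p$. For $j\geq0$, the effective
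divisor
\[
P_j:=jH+\e\,{\textstyle\sum_p}\min(j,pw)R_p
\]
satisfies $P_j\cdot R_p=2\e(j-pw)_+$. So it is nef and orthogonal to the components of
$D+jH-P_j$, that is, it is the positive part of $D+jH$. Hence $\h^0(D)=1$, which forces
$\h^0(D-H)=0$, and $\h^0(D+jH)=2+P_j^2/2$ for $j\geq1$. Expanding $P_j^2$, one finds that
$\h^0(D+jH)=f_n(j)$ for all $j\in\z$.

The divisor $D+jH$ is nef and big for $j\geq16w$. So $\sco_\Sigma(D+(m-2)H)$ is ample and
0-regular, and its linear system contains a smooth connected curve $X$. The sequence
$0\ra\sco_\Sigma(-X)\ra\sco_\Sigma\ra\sco_X\ra0$ and Serre duality give
\[
\h^1_X(i)=f_n(m-2-i)-\h^0(\sco_\Sigma(-i))\, ,\quad i\in\z\, .
\]
Thus $(\Delta^2\h^1_X)(i)=t(m-i)-(3-i)_+=s_n(i)$ for $i\geq0$, and Lemma~\ref{L:ferrand}
applies.

\vskip2mm

(b) Take $n_0:=C_0w+2$, where $C_0$ is the constant of Lemma~\ref{L:low}(a). Let $E$ have
spectrum $s_n$, with $n\geq n_0$, and write $f:=f_n$. Then $\h^1(E(j-m-1))=f(j)$ for
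$j\leq m-3$, since both sides vanish for $j<0$ and have the same second differences. Apply
Theorem~\ref{T:surface} with $d=k=4$ and twist by $-m-1$. We obtain a divisorial sheaf $T$ of
degree $\leq4$ such that
\[
\h^0(T(j))=f(j)\quad\text{for } j\leq16w-2\, .
\]
Note that
\begin{equation}\label{E:size}
16nj^2\leq f(j)\leq20nj^2\quad\text{for } 1\leq j\leq w\, .
\end{equation}

\vskip2mm

\noindent
{\bf Claim 1.}\quad \emph{$T$ is a module of rank $1$ on an integral quartic surface.}

\vskip2mm

\noindent
\emph{Proof of Claim} 1. Otherwise the components $\Sigma_\nu$ of its support, at most four
in number, all have degree $e_\nu\leq3$. Let $a_\nu$ and $\delta_\nu$ be attached to $T_\nu$
by Lemma~\ref{L:sandwich}. Part (c) of that lemma shows that $a_\nu\geq-2$. One of the five
intervals $(50^i,50^{i+1}]$, $0\leq i\leq4$, contains no $a_\nu$. Write it as $(u,50u]$ and
put $j:=50u-3$. Then $47u\leq j\leq w-5$.

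If $a_\nu>50u$ then $\h^0_{T_\nu}(j+3)=0$. If $a_\nu\leq u$ then Lemma~\ref{L:sandwich}(b)
and \eqref{E:size} give
\[
u(\delta_\nu(1)-1)\leq\h^0_{T_\nu}(a_\nu+u+e_\nu-3)\leq f(2u)\leq80nu^2\, .
\]
By Remark~\ref{R:zariski} and Lemma~\ref{L:low}(a), the slopes of $\delta_\nu$ are at most
$C_0$. So $\delta_\nu(x)+1\leq80nu+2+C_0w\leq81nu$ for $0\leq x\leq w$. Using
Lemma~\ref{L:sandwich}(b) again,
\[
\h^0_{T_\nu}(j+3)\leq81nu(j+6)\leq162nuj\, .
\]
Lemma~\ref{L:components} now yields $16nj^2\leq f(j)\leq648nuj$. This contradicts
$j\geq47u$. \hfill$\Diamond$

\vskip2mm

From now on we use, for $T$ and its support, the notation of Remark~\ref{R:zariski} and
Lemma~\ref{L:sandwich}. Since $\h^0_T(0)\neq0$ and $\h^0_T(a+3)\neq0$, one has
$-3\leq a\leq0$.

\vskip2mm

\noindent
{\bf Claim 2.}\quad \emph{$Y$ is a K$3$ surface.}

\vskip2mm

\noindent
\emph{Proof of Claim} 2. For $0\leq j\leq16w-3$ put $V(j):=\sum_{i=0}^{j-a}\delta(i)$. By
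Lemma~\ref{L:sandwich}(b),
\[
f(j)-(j+4)\leq V(j)\leq f(j+1)+\delta(0)+j+3\, .
\]
Here $\delta(0)\leq\delta(1)\leq f(3)\leq180n$. Also, $f(j+1)-f(j)\leq36n(j+2)$, because
$t\leq36n$. Therefore
\begin{equation}\label{E:V}
|V(j)-f(j)|\leq600nw\, .
\end{equation}

Suppose that $Y$ is not a K3 surface. By Lemma~\ref{L:low}(b), the decreasing sets $\scn_x$
have at most 13 elements. Put $h:=w/4$. Then $\scn_{x-a}$ is constant for $x$ in one of the
fifteen disjoint intervals $[pw-2h,pw+h]$, $1\leq p\leq15$. On the integers of this
interval, $V$ is a polynomial of degree $\leq2$. The third difference
\[
g\longmapsto g(pw+h)-3g(pw)+3g(pw-h)-g(pw-2h)
\]
thus vanishes on $V$, while its value on $f$ is $-nh^2$. By \eqref{E:V},
$nw^2/16\leq4800nw$, which is false. \hfill$\Diamond$

\vskip2mm

Since $\rho\leq20$, each $\scn_x$ consists of at most 19 smooth rational curves of
self-intersection $-2$. Its dual graph is a disjoint union of Dynkin diagrams of types $A$,
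$D$, $E$. Let $q(\scn_x)$ be the absolute value of the determinant of its intersection
matrix. The diagram $A_r$ has determinant $r+1$ and the others have determinant at most 4.
So $q(\scn_x)\leq2^{19}$, and $q(\scn_x)$ has no prime factor $>19$.

\vskip2mm

\noindent
{\bf Claim 3.}\quad \emph{Among the sets $\scn_x$ there are
$\scn^0\supseteq\scn^1\supseteq\cdots\supseteq\scn^{15}$ such that
$\gamma(\scn^p)^2=4+2(16-p)n$.}

\vskip2mm

\noindent
\emph{Proof of Claim} 3. Let $1\leq j\leq16w-2$ and $P:=P_{j-a}$. As $K=0$,
Lemma~\ref{L:sandwich}(a), the vanishing theorem and Riemann-Roch give
\[
f(j)=\h^0(D+(j-a)H)=\h^0(\lceil P\rceil)=2+\lceil P\rceil^2/2\, .
\]
The divisor $\lceil P\rceil-P$ is a combination of the curves of $\scn_{j-a}$ with
coefficients in $[0,1)$. It is orthogonal to $P$ and its square lies in $[-38,0]$. Hence
\begin{equation}\label{E:K3}
|f(j)-P_{j-a}^2/2|\leq17\, .
\end{equation}

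Let $0\leq p\leq15$ and put, this time, $h:=10^7$. On $[pw+1,(p+1)w-2]$ the function $f$ is a
quadratic polynomial with leading coefficient $2+(16-p)n$. This interval contains twenty
disjoint closed intervals of length $2h$ with integer end points. On one of them
$\scn_{x-a}$ is constant, and we call this set $\scn^p$. Taking second differences with step
$h$ in \eqref{E:K3}, we get
\[
|\gamma(\scn^p)^2-4-2(16-p)n|\leq68/h^2<2^{-19}\, .
\]
By Cramer's rule $q(\scn^p)\gamma(\scn^p)^2$ is an integer, so the left hand side is zero.
\hfill$\Diamond$

\vskip2mm

The fifteen inclusions in Claim 3 are strict, and $\scn^0$ has at most 19 elements. So there
is $p$ such that $\scn^p\setminus\scn^{p+1}$ consists of a single curve $R$. Let $R'$ be the
orthogonal projection of $R$ to $(\scn^{p+1})^\perp$. It is a rational class, and
$-(R')^2=q(\scn^p)/q(\scn^{p+1})$. Consequently
\[
2n=\gamma(\scn^p)^2-\gamma(\scn^{p+1})^2=\frac{(H\cdot R')^2}{-(R')^2}
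=(H\cdot R')^2\,\frac{q(\scn^{p+1})}{q(\scn^p)}\, .
\]
Since $H\cdot R'\in\Q$ and the two determinants have no prime factor $>19$, assertion (b)
follows.
\end{proof}

\begin{corollary}\label{C:nodescription}
Fix $c_1\in\{0,-1\}$ and $m\geq16\cdot10^9+6$. The set of spectra $(s(0),\ldots,s(m))$ is not
a finite Boolean combination of subsets of $\z^{m+1}$ of the form $\{\Phi\geq0\}$ or
$\{\Psi\equiv0\pmod M\}$, where $\Phi$ is a real polynomial, $\Psi$ is an integer polynomial
and $M$ is a positive integer.
\end{corollary}

\begin{proof}
Otherwise the set of those $n$ for which $s_n$ is a spectrum would be eventually periodic.
This set is infinite, by Theorem~\ref{T:squares}(a), so it would have positive density. But,
by Theorem~\ref{T:squares}(b), each of its large elements is the product of a divisor of
$19!$ and a square, and such integers have density zero.
\end{proof}

\appendix
\section{Integral surfaces of degree at most four}\label{A:low}

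The following facts are standard consequences of adjunction theory. We include a proof
because the surfaces may have arbitrary singularities.

\begin{lemma}\label{L:low}
With the notation of Remark~\emph{\ref{R:zariski}}:

\emph{(a)} There is an absolute constant $C_0$ such that, if $e\leq3$, then
$\gamma(\scn)^2\leq C_0$ for every set $\scn$ of irreducible curves on $Y$ with negative
definite intersection matrix.

\emph{(b)} If $e=4$ then $\rho\leq14$ or $Y$ is a K$3$ surface.
\end{lemma}

\begin{proof}
The curve $H$ is the normalization of a plane curve of degree $e$, so
$(K+H)\cdot H\leq e(e-3)$. If $p_g(Y)=0$, Noether's formula gives $\rho\leq10-K^2$.

\vskip2mm

\noindent
{\bf Case 1.}\quad $K+H$ \emph{is not nef}.

\vskip2mm

By the cone theorem, $K+H$ is negative on some $K$-negative extremal ray. This ray is not
spanned by a $(-1)$-curve, because such a curve would be contracted by $\pi$, against
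minimality. So $Y$ is $\pii$, or a $\pj$-bundle whose fibres have $H$-degree 1. Then
$\rho\leq2$, which proves (b). As for (a), either $\scn$ is empty and $\gamma(\scn)^2=e$, or
$\scn$ consists of a section $R$ of the $\pj$-bundle with $R^2<0$
\cite[V.2.20 and V.2.21]{hag}. In the latter case $H-R$ is numerically a multiple of a
fibre. Hence $2H\cdot R=e+R^2\leq2$ and $\gamma(\scn)^2=e-(H\cdot R)^2/R^2\leq4$.

\vskip2mm

\noindent
{\bf Case 2.}\quad $K+H$ \emph{is nef}.

\vskip2mm

Let $e\leq3$. Then $(K+H)\cdot H\leq0$, so $K\equiv-H$ by the Hodge index theorem. Thus
$p_g(Y)=0$ and $\rho\leq9$. For $R\in\scn$, adjunction gives $R^2-H\cdot R\geq-2$, hence
$R^2\in\{-1,-2\}$ and $H\cdot R\in\{0,1\}$. By negative definiteness, two distinct curves of
$\scn$ have intersection number 0 or 1. So there are only finitely many possibilities for the
intersection matrix of $\scn\cup\{H\}$, and this matrix determines $\gamma(\scn)^2$.

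Let $e=4$. Then $K\cdot H\leq0$, and $(K+H)^2\geq0$ gives $K^2\geq-4$. If $p_g(Y)=0$ it
follows that $\rho\leq14$. Otherwise we may take $K$ effective. Since $K\cdot H\leq0$, all
its components are contracted by $\pi$, and $K^2=K\cdot(K+H)\geq0$. The contracted curves
have negative definite intersection matrix, so $K=0$. Then $Y$ is a K3 surface or an abelian
surface, and in the second case $\rho\leq4$.
\end{proof}

\end{document}
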